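\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Id{\mathbf 1}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\si{\sigma}
\numberwithin{equation}{section}

\begin{document}
\title[Global splitting for NLS: a short proof]
{A short proof of uniform in time error estimates for splitting in NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles and Su showed that the filtered Lie--Trotter method for the defocusing, mass-(super)critical and energy-subcritical nonlinear Schr\"odinger equation converges with order $1/2$, uniformly in time, for data in the conformal space. We give a short proof, valid in every dimension and requiring no a priori bound on the numerical solution. The error is estimated first, by a single induction on the number of steps, and stability follows from a linear estimate.
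\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the accuracy of time splitting, over the whole half-line $t\ge0$, for the equation
\begin{equation}\label{eq:NLS}
 i\partial_t u+\frac12\Delta u=F(u):=|u|^{2\si}u,\quad x\in\R^d,\quad u_{\mid t=0}=\phi,
\end{equation}
where $d\ge1$ and
\begin{equation}\label{eq:sigma}
 \frac2d\le\si<\frac{2}{(d-2)_+}.
\end{equation}
The datum lies in $\Sigma=\{\phi\in H^1:\ x\phi\in L^2\}$, normed by $\|\phi\|_\Sigma^2=\|\phi\|_{H^1}^2+\|x\phi\|_{L^2}^2$.

The two flows to be composed are $S(t)=e^{i\frac t2\Delta}$ and $N(t)z=ze^{-it|z|^{2\si}}$. Fix a cut-off $\chi\in C^1(\R^d;[0,1])$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and let $\Pi_\tau$ be the Fourier multiplier with symbol $\chi(\tau^{1/2}\xi)$. With $\tau\in(0,1)$ and $t_n=n\tau$, the filtered Lie--Trotter approximation of $u(t_n)$ is
\begin{equation}\label{eq:scheme}
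 Z_n=\big(S(\tau)\Pi_\tau N(\tau)\big)^n\Pi_\tau\phi .
\end{equation}

On bounded time intervals, the analysis of splitting for such equations goes back to \cite{BBD,Lu08}. Ignat \cite{Ig11} used the filter to recover Strichartz estimates in discrete time, and Choi and Koh \cite{CK21} reached the order $1/2$ for $H^1$ data; see \cite{CKK} for $L^2$ data. Carles and Su \cite{CS} made this estimate uniform in time. (For linear equations with a decaying potential, uniform estimates were obtained recently by Bal \cite{Bal}.)

The proof in \cite{CS} has two stages. For $d\le5$ and $\si\ge1/2$, \cite[Theorem~1.3]{CS} gives the error estimate under global a priori bounds on $Z_n$, $\nabla Z_n$ and $J(t_n)Z_n$, where $J(t)=x+it\nabla$. These bounds are the object of \cite[Theorem~1.6]{CS}, for $\si>1/2$. They are derived from local stability, Lipschitz dependence on the data in $\Sigma$, and an approximation by $H^2$ solutions. We prove the error estimate directly, without the a priori bounds and without the restrictions on $d$ and $\si$ beyond \eqref{eq:sigma}.

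\begin{theorem}\label{theo:CV}
Let $d\ge1$, let $\si$ satisfy \eqref{eq:sigma}, and let $\|\phi\|_\Sigma\le R$. There is $C=C(d,\si,R)$ such that for every $\tau\in(0,1)$, the sequence \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:main}
 \sup_{n\ge0}\|Z_n-u(t_n)\|_{L^2}\le C\tau^{1/2}.
\end{equation}
Moreover, there is $u_+\in\Sigma$, independent of $\tau$, such that
\begin{equation}\label{eq:main2}
 \lim_{k\to\infty}\sup_{n\ge k}\|Z_n-S(t_n)u_+\|_{L^2}\le C\tau^{1/2}.
\end{equation}
\end{theorem}

To state the stability bounds, we must distinguish two schemes. Set $F_\tau(z)=(N(\tau)z-z)/\tau$, and consider
\begin{equation}\label{eq:rec}
 Z_{n+1}=S(\tau)\big(PZ_n+\tau\Pi_\tau F_\tau(Z_n)\big),\quad Z_0=\Pi_\tau\phi,\qquad P\in\{\Pi_\tau,\Id\}.
\end{equation}
The choice $P=\Pi_\tau$ is \eqref{eq:scheme}. The choice $P=\Id$ gives
\[
 Z_n=S(t_n)\Pi_\tau\phi+\tau\sum_{k=0}^{n-1}S(t_n-t_k)\Pi_\tau F_\tau(Z_k).
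\]
Up to a repeated filter on the first term, this is the discrete Duhamel formula \cite[(3.1)]{CS}, on which the analysis there rests. The two schemes would coincide if $\Pi_\tau$ were a projection, which it is not for a continuous $\chi$. We treat both at once.

A pair $(q,r)$ is \emph{admissible} if $2<q\le\infty$, $2\le r\le\infty$ and $\frac2q=d(\frac12-\frac1r)$. We identify a sequence $(w_n)_{n\ge0}$ with the step function equal to $w_n$ on $[t_n,t_{n+1})$. Its norm in $L^qL^r:=L^q(\R_+;L^r)$ is then the usual discrete norm $(\tau\sum_n\|w_n\|_{L^r}^q)^{1/q}$.

\begin{theorem}\label{theo:stab}
Let $d,\si,\phi,R$ be as in Theorem~\ref{theo:CV}, and let $Z$ solve \eqref{eq:rec}. There is $\tau_0=\tau_0(d,\si,R)\in(0,1)$ such that for $\tau\le\tau_0$, \eqref{eq:main} and \eqref{eq:main2} hold for both choices of $P$, and for every admissible $(q,r)$,
\begin{equation}\label{eq:stab}
 \|AZ\|_{L^qL^r}\le C(d,\si,R,q)\|A\phi\|_{L^2},\quad A\in\{\Id,\nabla\}.
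\end{equation}
If $P=\Id$, then also
\begin{equation}\label{eq:stabJ}
 \|(J(t_n)Z_n)_{n}\|_{L^qL^r}\le C(d,\si,R,q,\chi).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{theo:CV} contains \cite[Theorem~1.3]{CS}. That statement is also covered if it is read with $P=\Id$: Theorem~\ref{theo:stab} applies for $\tau\le\tau_0$, and for $\tau>\tau_0$ the conclusion is immediate from the $L^2$ bound on $Z_n$ assumed there.

Theorem~\ref{theo:stab} differs from the wording of \cite[Theorem~1.6]{CS} in two respects. First, that theorem is stated for all $\tau\in(0,1)$, but its proof takes $\tau$ small, and we too claim the stability bounds only for small $\tau$. Second, we assert \eqref{eq:stabJ} only for $P=\Id$. This is necessary: it is false in general for $P=\Pi_\tau$ (Proposition~\ref{prop:counter}).
\end{remark}

\begin{remark}\label{rem:H1}
Apart from \eqref{eq:stabJ} and the property $xu_+\in L^2$, the proofs use the weight only to obtain the bound \eqref{eq:M} on the exact solution. The other conclusions therefore hold for any $H^1$ solution satisfying \eqref{eq:M}, with constants depending on that bound. This is the setting proposed in \cite[Remark~1.8]{CS}.
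\end{remark}

The idea of the proof is that only the exact solution needs to be shown to disperse. The error equation can be solved as long as $Z$ is bounded in one space $L^\gamma L^{r_0}$. It then gives an error $O(\tau^{1/2})$ in a Strichartz space $L^{q_0}L^{r_0}$, with $2<q_0\le\gamma$. For a step function, passing from $L^{q_0}$ to $L^\gamma$ costs at most $\tau^{-1/q_0}$. So the error is small in $L^\gamma L^{r_0}$, and the bound on $Z$ propagates.

The ingredients have well-known antecedents. The argument is a discrete form of long time perturbation theory for NLS (see \cite{Tao}). Closing an induction by an inverse inequality is a classical device in numerical analysis, and error analyses combining filters with discrete Strichartz estimates can be found in \cite{ORS21,RS}. The exponents $q_0,r_0,\gamma$ are those of \cite{CS}, and a second filter is applied to the exact solution in \cite{CKK}. Lemma~\ref{lem:transfer}, which handles the powers of $\Pi_\tau$, adapts the dyadic argument of Christ and Kiselev \cite{ChK} and the embedding $V^2\subset U^q$ of Koch and Tataru \cite{KT}.

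\subsection*{Organization of the paper}
Section~\ref{sec:exact} deals with the exact solution and the consistency error, and Section~\ref{sec:num} with the linear estimate for \eqref{eq:rec}. Convergence is proved in Section~\ref{sec:CV}, and stability in Section~\ref{sec:stab}. Section~\ref{sec:concl} contains closing comments.

\subsection*{General notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $p'$ for the conjugate exponent, and $L^q_TL^r=L^q(0,T;L^r)$. The constant implicit in $\lesssim$ depends only on $d$, $\si$, $R$ and the Lebesgue exponents involved. It never depends on $\tau$, $n$ or $T$.

\section{Preliminary estimates: the exact solution}\label{sec:exact}

\subsection{Generalities}
Define $r_0$, $q_0$ and $\gamma$ by
\[
 r_0=2\si+2,\qquad q_0=\frac{4\si+4}{d\si},\qquad \frac1{q_0'}=\frac{2\si}{\gamma}+\frac1{q_0}.
\]
The upper bound in \eqref{eq:sigma} means $q_0>2$. Hence $(q_0,r_0)$ is admissible, $\gamma<\infty$, and the Sobolev embeddings
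\begin{equation}\label{eq:sob}
 H^1\subset L^{r_0},\qquad W^{1,r_0'}\subset L^2
\end{equation}
hold. The lower bound in \eqref{eq:sigma} means $q_0\le2\si+2$, that is, $q_0\le\gamma$. H\"older's inequality gives $\||f|^{2\si}g\|_{r_0'}\le\|f\|_{r_0}^{2\si}\|g\|_{r_0}$.

We use the Strichartz estimates \cite[Section~2.3]{Caz}: for $(q,r)$ admissible,
\begin{equation}\label{eq:str}
 \|S(\cdot)g\|_{L^q(\R;L^r)}\lesssim\|g\|_2,\qquad
 \Big\|\int_0^tS(t-s)f(s)\,ds\Big\|_{L^q_TL^r}\lesssim\|f\|_{L^{q_0'}_TL^{r_0'}}.
\end{equation}
They will be combined with a standard Gronwall type lemma.

\begin{lemma}\label{lem:gronwall}
Let $a\in L^{q_0}(0,T)$ and $b\in L^\gamma(0,T)$ be nonnegative, with $\|b\|_{L^\gamma(0,T)}\le B$. Suppose that for some $\kappa>0$ and $\eps\ge0$,
\[
 \|a\|_{L^{q_0}(0,t)}\le\kappa\big(\eps+\|b^{2\si}a\|_{L^{q_0'}(0,t)}\big)\quad\text{for all }t\le T.
\]
Then $\|b^{2\si}a\|_{L^{q_0'}(0,T)}\le C\eps$, with $C=C(d,\si,\kappa,B)$.
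\end{lemma}

\begin{proof}
Choose $0=T_0<\dots<T_K=T$ with $\kappa\|b\|_{L^\gamma(T_{j-1},T_j)}^{2\si}\le\frac12$ and $K\le1+(2\kappa)^{\gamma/(2\si)}B^\gamma$. By H\"older's inequality, the numbers $y_j=\eps+\|b^{2\si}a\|_{L^{q_0'}(0,T_j)}$ are finite and satisfy $y_j\le y_{j-1}+\frac12y_j$. Thus $y_K\le2^K\eps$.
\end{proof}

\subsection{Global solutions}
We take the following classical facts from \cite{GV79} and \cite[Chapters~4, 6 and~7]{Caz}. Equation \eqref{eq:NLS} has a unique solution $u\in C(\R;\Sigma)\cap L^{q_0}_{\rm loc}(\R;W^{1,r_0})$. Conservation of mass and energy bounds it in $H^1$. Since $\si\ge2/d$, the pseudo-conformal law gives $\|J(t)u(t)\|_2\le\|x\phi\|_2$ for $t\ge0$. Finally,
\begin{equation}\label{eq:J}
 J(t)=S(t)xS(-t),\qquad J(t)=it\,e^{i|x|^2/(2t)}\nabla e^{-i|x|^2/(2t)}\quad(t\ne0).
\end{equation}
The Gagliardo--Nirenberg inequality, applied to $e^{-i|x|^2/(2t)}u$, yields $\|u(t)\|_{r_0}\lesssim t^{-2/q_0}$. Using \eqref{eq:sob} for $t\le1$, we obtain
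\begin{equation}\label{eq:M}
 \|u\|_{L^\infty(\R_+;H^1)}+\|u\|_{L^{q_0}L^{r_0}}\lesssim1.
\end{equation}

\begin{lemma}\label{lem:u}
Let $h(t)=\|F(u(t))\|_{W^{1,r_0'}}$. Then
\[
 \|u\|_{L^\gamma L^{r_0}}+\|\nabla u\|_{L^{q_0}L^{r_0}}+\|h\|_{L^{q_0'}(\R_+)}+\|h\|_{L^{q_0}(\R_+)}\lesssim1,
\]
and $\|u(t)-S(t)u_+\|_2\to0$ as $t\to\infty$, for some $u_+\in\Sigma$.
\end{lemma}

\begin{proof}
Put $a=\|u\|_{W^{1,r_0}}$ and $b=\|u\|_{r_0}$, so that $h\lesssim b^{2\si}a$. By \eqref{eq:M}, $b$ is bounded in $L^{q_0}\cap L^\infty\subset L^\gamma$. By \eqref{eq:str} and Duhamel's formula, Lemma~\ref{lem:gronwall} applies on every bounded interval $(0,T)$, with $\eps=\|\phi\|_{H^1}$. This bounds $b^{2\si}a$ in $L^{q_0'}(\R_+)$, hence $a$ in $L^{q_0}(\R_+)$. As $h\lesssim a$, all the estimates follow.

Next, \eqref{eq:str} gives $\|S(-t)u(t)-S(-s)u(s)\|_2\lesssim\|h\|_{L^{q_0'}(s,t)}$, so $S(-t)u(t)$ converges in $L^2$. It is bounded in $\Sigma$ by \eqref{eq:J}, so its limit belongs to $\Sigma$.
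\end{proof}

\subsection{Estimating the source term}
Let $\theta\in C_c^\infty(\R^d)$ with $\theta(0)=1$, and let $Q$ be the multiplier with symbol $\theta(\tau^{1/2}\xi)$. For $|s|\le\tau$ and $1\le p\le\infty$, with constants depending on $\theta$,
\begin{equation}\label{eq:Q}
 \begin{gathered}
 \|QS(s)g\|_p\lesssim\|g\|_p,\qquad\|\nabla Qg\|_p\lesssim\tau^{-1/2}\|g\|_p,\\
 \|QS(s)g-g\|_p\lesssim\tau^{1/2}\|\nabla g\|_p.
 \end{gathered}
\end{equation}
Indeed, $QS(s)g=\int k(y)g(\cdot-\tau^{1/2}y)\,dy$, where $k$ is the kernel of the symbol $\theta(\xi)e^{-i(s/\tau)|\xi|^2/2}$. This kernel has integral $1$ and stays in a bounded subset of the Schwartz class.

We fix once and for all such a $\theta$ supported in $B(0,1)$, so that $\Pi_\tau Q=PQ=Q$.

The function $F_\tau(z)=z(e^{-i\tau|z|^{2\si}}-1)/\tau$ is $C^1$ in the real sense, and
\begin{equation}\label{eq:F}
 \begin{gathered}
 |F_\tau(z)|\le|z|^{2\si+1},\qquad|DF_\tau(z)|\le(2\si+1)|z|^{2\si},\\
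 |F_\tau(z)+iF(z)|\le\tau^{1/2}|z|^\si|F(z)|.
 \end{gathered}
\end{equation}
The last bound follows from $|e^{-iy}-1+iy|\le\min(2y,y^2/2)\le y^{3/2}$, with $y=\tau|z|^{2\si}$.

\begin{lemma}\label{lem:source}
For $t\in[t_n,t_{n+1})$, let
\[
 U(t)=U_n=Qu(t_n),\qquad\rho(t)=F_\tau(u(t))+iQS(t_n-t)F(u(t)).
\]
Then
\[
 \|\rho\|_{L^{q_0'}L^{r_0'}}+\|U-u\|_{L^{q_0}L^{r_0}}\lesssim\tau^{1/2},\qquad\|U\|_{L^\gamma L^{r_0}}\lesssim1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sob}, $\|F(u)\|_2\lesssim h$. Write $\rho=(F_\tau+iF)(u)+i(QS(t_n-t)-\Id)F(u)$. Since $\frac1{r_0'}=\frac\si{r_0}+\frac12$, \eqref{eq:F} and \eqref{eq:Q} give
\[
 \|\rho\|_{r_0'}\lesssim\tau^{1/2}\big(\|u\|_{r_0}^\si\|F(u)\|_2+\|\nabla F(u)\|_{r_0'}\big)\lesssim\tau^{1/2}h.
\]
Next, $\|Qu-u\|_{r_0}\lesssim\tau^{1/2}\|\nabla u\|_{r_0}$, and by \eqref{eq:NLS}, \eqref{eq:sob} and \eqref{eq:Q},
\[
 \|\partial_tQu\|_{r_0}\lesssim\|\Delta Qu\|_{r_0}+\|QF(u)\|_{H^1}\lesssim\tau^{-1/2}\big(\|\nabla u\|_{r_0}+h\big).
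\]
Integrating over each step gives $\|U-Qu\|_{L^{q_0}L^{r_0}}\le\tau\|\partial_tQu\|_{L^{q_0}L^{r_0}}$. The first estimate now follows from Lemma~\ref{lem:u}. In particular $U$ is bounded in $L^{q_0}L^{r_0}$. It is also bounded in $L^\infty L^{r_0}$, hence in $L^\gamma L^{r_0}$.
\end{proof}

\section{Preliminary estimates: the numerical solution}\label{sec:num}

Let $H_\tau$ be the space of $L^2$ functions whose Fourier transform vanishes outside $B(0,2\tau^{-1/2})$. It is contained in every $L^r$ with $2\le r\le\infty$, and it contains all the $Z_n$ and $U_n$. The next lemma extends a Strichartz estimate from the orbits of an operator to sequences which are close to orbits.

\begin{lemma}\label{lem:transfer}
Let $q>2$, and let $V:H_\tau\to H_\tau$ be linear, with $\|(V^ng)_n\|_{L^qL^r}\le K\|g\|_2$ for all $g\in H_\tau$. Let $(w_n)\subset H_\tau$ satisfy $\|w_0\|_2\le1$ and
\[
 \|w_n-V^{n-m}w_m\|_2^2\le\omega_n-\omega_m\qquad(0\le m\le n),
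\]
for a nondecreasing sequence $(\omega_n)\subset[0,1]$. Then $\|w\|_{L^qL^r}\le C(q)K$.
\end{lemma}

\begin{proof}
For $j\ge-1$, cut $\N$ into the blocks on which $\lfloor2^j\omega_n\rfloor$ is constant. There are at most $2^{j+1}$ of them, and the partitions are nested. Set $w_n^j=V^{n-m}w_m$, where $m$ is the first index of the block of generation $j$ containing $n$. Then $w_n^{-1}=V^nw_0$. For fixed $n$ and large $j$ we have $\omega_m=\omega_n$, hence $w_n^j=w_n$.

Consider a block of generation $j\ge0$ starting at $m$, whose parent starts at $m'$. On this block,
\[
 w^j_n-w^{j-1}_n=V^{n-m}\big(w_m-V^{m-m'}w_{m'}\big),
\]
and the vector in parentheses has norm at most $(\omega_m-\omega_{m'})^{1/2}\le2^{(1-j)/2}$. Adding the blocks in $\ell^q$, then summing over $j$, we get
\[
 \|w\|_{L^qL^r}\le K+K\sum_{j\ge0}2^{(j+1)/q}\,2^{(1-j)/2}.
\]
The series converges because $q>2$.
\end{proof}

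For $P=\Id$ and a smooth $\Lambda$, the following estimate is due to Ignat \cite{Ig11}.

\begin{proposition}\label{prop:str}
Let $P\in\{\Pi_\tau,\Id\}$, and let $\Lambda$ be a Fourier multiplier whose symbol has modulus at most $1$ and vanishes outside $B(0,2\tau^{-1/2})$. If $w_0\in H_\tau$ and
\[
 w_{n+1}=S(\tau)\Big(Pw_n+\Lambda\int_{t_n}^{t_{n+1}}f(t)\,dt\Big),
\]
then for every admissible $(q,r)$ and every $n\ge0$,
\[
 \|w\|_{L^q_{t_{n+1}}L^r}\lesssim\|w_0\|_2+\|f\|_{L^{q_0'}_{t_n}L^{r_0'}}.
\]
In particular, the estimate holds with both norms taken over any interval $(0,T)$.
\end{proposition}

\begin{proof}
\emph{Free flow.} Let $g\in H_\tau$. Apply \eqref{eq:Q} with another function $\theta$, equal to $1$ on $B(0,2)$. It gives $\|S(\pm t_n)g\|_r\lesssim\|S(\pm t)g\|_r$ for $t\in[t_n,t_{n+1})$. By \eqref{eq:str}, $\|(S(\pm\tau)^ng)_n\|_{L^qL^r}\lesssim\|g\|_2$.

\emph{Homogeneous estimate.} Let $\|g\|_2=1$. Since $(x-y)^2\le x^2-y^2$ for $0\le y\le x$, Plancherel's theorem yields
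\[
 \|P^ng-P^mg\|_2^2\le\|P^mg\|_2^2-\|P^ng\|_2^2\qquad(m\le n).
\]
So Lemma~\ref{lem:transfer} applies to the operator $S(\pm\tau)$ and the sequence $S(\pm t_n)P^ng$, with $\omega_n=1-\|P^ng\|_2^2$. Thus $V=S(\tau)P$ and its adjoint satisfy
\begin{equation}\label{eq:hom}
 \|(V^ng)_n\|_{L^qL^r}+\|(V^{*n}g)_n\|_{L^qL^r}\lesssim\|g\|_2,\qquad g\in H_\tau.
\end{equation}

\emph{Inhomogeneous estimate.} For $m\le n$ and $g\in L^2$,
\[
 \langle w_n-V^{n-m}w_m,g\rangle=\sum_{k=m}^{n-1}\int_{t_k}^{t_{k+1}}\big\langle f(t),(V^*)^{n-1-k}S(-\tau)\Lambda^*g\big\rangle\,dt.
\]
By H\"older's inequality and \eqref{eq:hom}, there is $C_0=C_0(d,\si)$ such that
\[
 \|w_n-V^{n-m}w_m\|_2\le C_0\|f\|_{L^{q_0'}(t_m,t_n;L^{r_0'})}.
\]
Normalize so that $\|w_0\|_2+C_0\|f\|_{L^{q_0'}L^{r_0'}}\le1$. As $q_0'<2$, Lemma~\ref{lem:transfer} applies to $V$ and $w$, with $\omega_n=\int_0^{t_n}(C_0\|f(t)\|_{r_0'})^{q_0'}dt$. This proves the estimate on $\R_+$. Finally, $w_0,\dots,w_n$ are unchanged if $f$ is set to zero for $t>t_n$.
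\end{proof}

\section{$L^2$ convergence}\label{sec:CV}

\begin{proposition}\label{prop:error}
There is $\tau_0=\tau_0(d,\si,R)\in(0,1)$ such that for $\tau\le\tau_0$, the solution of \eqref{eq:rec} satisfies, for every admissible $(q,r)$,
\[
 \|Z-U\|_{L^qL^r}\lesssim\tau^{1/2},\qquad\|Z\|_{L^\gamma L^{r_0}}\lesssim1.
\]
\end{proposition}

\begin{proof}
Duhamel's formula for $u$ and the identities $\Pi_\tau Q=PQ=Q$ give
\[
 U_{n+1}=S(\tau)\Big(PU_n-i\Pi_\tau\int_{t_n}^{t_{n+1}}QS(t_n-t)F(u(t))\,dt\Big).
\]
Subtracting this from \eqref{eq:rec}, we see that $e=Z-U$ solves
\[
 e_{n+1}=S(\tau)\Big(Pe_n+\Pi_\tau\int_{t_n}^{t_{n+1}}\big(F_\tau(Z)-F_\tau(u)+\rho\big)\,dt\Big),
\]
with $\|e_0\|_2=\|\Pi_\tau(\phi-Q\phi)\|_2\lesssim\tau^{1/2}$. Put
\[
 a=\|Z-u\|_{r_0},\qquad b=\|Z\|_{r_0}+\|u\|_{r_0}.
\]
These functions of $t$ are locally bounded, and $\|F_\tau(Z)-F_\tau(u)\|_{r_0'}\lesssim b^{2\si}a$ by \eqref{eq:F}. Proposition~\ref{prop:str} and Lemma~\ref{lem:source} yield
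\begin{equation}\label{eq:e}
 \|e\|_{L^q_{t_{n+1}}L^r}\lesssim\tau^{1/2}+\|b^{2\si}a\|_{L^{q_0'}(0,t_n)}.
\end{equation}
Since $Z-u=e+(U-u)$, Lemma~\ref{lem:source} then shows that for all $t>0$,
\begin{equation}\label{eq:a}
 \|a\|_{L^{q_0}(0,t)}\lesssim\tau^{1/2}+\|b^{2\si}a\|_{L^{q_0'}(0,t)}.
\end{equation}

We now show by induction on $n$ that
\begin{equation}\label{eq:ind}
 \|e\|_{L^\gamma_{t_n}L^{r_0}}\le1.
\end{equation}
This is trivial for $n=0$. If it holds for $n$, then $\|b\|_{L^\gamma(0,t_n)}\lesssim1$ by Lemmas~\ref{lem:u} and~\ref{lem:source}. By \eqref{eq:a} and Lemma~\ref{lem:gronwall}, the right side of \eqref{eq:e} is $\lesssim\tau^{1/2}$, so
\begin{equation}\label{eq:e2}
 \|e\|_{L^q_{t_{n+1}}L^r}\lesssim\tau^{1/2}.
\end{equation}
Because $e$ is a step function and $\ell^{q_0}\subset\ell^\gamma$,
\[
 \|e\|_{L^\gamma_{t_{n+1}}L^{r_0}}\le\tau^{\frac1\gamma-\frac1{q_0}}\|e\|_{L^{q_0}_{t_{n+1}}L^{r_0}}\le C_1\tau^{\frac12-\frac1{q_0}},
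\]
where $C_1=C_1(d,\si,R)$ does not depend on $n$. Since $q_0>2$, we can choose $\tau_0$ so that the right side is at most $1$ for $\tau\le\tau_0$. Hence \eqref{eq:ind} and \eqref{eq:e2} hold for all $n$. With the bound on $U$ from Lemma~\ref{lem:source}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:CV}]
Let $\tau\le\tau_0$. For either choice of $P$, Proposition~\ref{prop:error} with $(q,r)=(\infty,2)$ and \eqref{eq:Q} give
\[
 \|Z_n-u(t_n)\|_2\le\|Z_n-U_n\|_2+\|Qu(t_n)-u(t_n)\|_2\lesssim\tau^{1/2}.
\]
Let $\tau>\tau_0$. None of the factors in \eqref{eq:scheme} increases the $L^2$ norm, so
\[
 \|Z_n-u(t_n)\|_2\le2R\le2R\tau_0^{-1/2}\tau^{1/2}.
\]
This proves \eqref{eq:main}, and \eqref{eq:main2} follows from it by Lemma~\ref{lem:u}.
\end{proof}

\section{Global stability}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{theo:stab}]
The error estimates have just been proved. By Proposition~\ref{prop:error}, $b=\|Z\|_{r_0}$ is bounded in $L^\gamma(\R_+)$. An operator $A\in\{\Id,\nabla\}$ commutes with the multipliers in \eqref{eq:rec}, and by \eqref{eq:F},
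\begin{equation}\label{eq:chain}
 |AF_\tau(Z_n)|\le(2\si+1)|Z_n|^{2\si}|AZ_n|.
\end{equation}
With $a=\|AZ\|_{r_0}$, Proposition~\ref{prop:str} gives, for all $T>0$,
\begin{equation}\label{eq:AZ}
 \|AZ\|_{L^q_TL^r}\lesssim\|A\phi\|_2+\|b^{2\si}a\|_{L^{q_0'}(0,T)}.
\end{equation}
The case $(q,r)=(q_0,r_0)$ and Lemma~\ref{lem:gronwall} bound the last term by $C\|A\phi\|_2$. This proves \eqref{eq:stab}.

Now let $P=\Id$; constants may also depend on $\|\nabla\chi\|_\infty$. We have $J(t)\Pi_\tau=\Pi_\tau J(t)+\Pi'_\tau$, where $\Pi_\tau'$ has symbol $i\tau^{1/2}(\nabla\chi)(\tau^{1/2}\xi)$. By induction $Z_n\in\Sigma$, so the components of $w_n=J(t_n)Z_n$ belong to $H_\tau$. By \eqref{eq:J},
\[
 w_{n+1}=S(\tau)\big(w_n+\tau\Pi_\tau J(t_n)F_\tau(Z_n)+\tau\Pi_\tau'F_\tau(Z_n)\big),\qquad w_0=\Pi_\tau(x\phi)+\Pi_\tau'\phi.
\]
Since $F_\tau(e^{i\alpha}z)=e^{i\alpha}F_\tau(z)$ for real $\alpha$, the second formula in \eqref{eq:J} extends \eqref{eq:chain} to $A=J(t_n)$; the case $n=0$ is clear. Also $\|F_\tau(Z)\|_{L^{q_0'}L^{r_0'}}\lesssim\|\phi\|_2$, by the case $A=\Id$. Applying Proposition~\ref{prop:str} to each of the two sources, we get \eqref{eq:AZ} for $w$, with $a=\|w\|_{r_0}$ and with $\|\phi\|_\Sigma$ in place of $\|A\phi\|_2$. Lemma~\ref{lem:gronwall} gives \eqref{eq:stabJ}.
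\end{proof}

The last result is not used above. It shows that \eqref{eq:stabJ} cannot be extended to $P=\Pi_\tau$, because the powers of the filter converge to a discontinuous multiplier.

\begin{proposition}\label{prop:counter}
Let $d=1$, $\si=5/2$, $P=\Pi_\tau$ and $\phi=\eps e^{-x^2/2}$. For each sufficiently small $\tau$, if $\eps>0$ is small enough (depending on $\tau$), then $\sup_n\|J(t_n)Z_n\|_2=\infty$.
\end{proposition}

\begin{proof}
Take $\tau\le\tau_0(1,5/2,1)$ and $\|\phi\|_\Sigma\le1$. Let $\chi_\tau=\chi(\tau^{1/2}\cdot)$, and let $v_n$ be the (unitary) Fourier transform of $S(-t_n)Z_n$. Then $\|v_n'\|_2=\|J(t_n)Z_n\|_2$ by \eqref{eq:J}. By \eqref{eq:rec}, $v_{n+1}=\chi_\tau(v_n+g_n)$, where the $g_n$ are continuous and
\[
 \sum_n\|g_n\|_\infty\lesssim\tau\sum_n\|F_\tau(Z_n)\|_1\le\|Z\|_{L^6L^6}^6\lesssim\eps^6.
\]
Here we used \eqref{eq:stab} for the admissible pair $(6,6)$. It follows that $v_n(\xi)\to0$ wherever $\chi_\tau(\xi)<1$. At a boundary point $\xi_0$ of the closed set $\{\chi_\tau=1\}$, on the other hand,
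\[
 \inf_n|v_n(\xi_0)|\ge\eps e^{-\xi_0^2/2}-C\eps^6>0
\]
for small $\eps$. So $(v_n)$ is not equicontinuous at $\xi_0$, and $(v_n')$ is unbounded in $L^2$.
\end{proof}

\section{Conclusion and outlooks}\label{sec:concl}

The uniform error estimate needs only the bound \eqref{eq:M} on the exact solution, and one derivative of the nonlinearity. The sign of the nonlinearity enters only through \eqref{eq:M}, so the error estimate also holds for focusing solutions which satisfy that bound. The regularity of $\chi$ is not used in Theorem~\ref{theo:CV}, which therefore covers the sharp cut-off as well. We used $\si\ge2/d$ in the form $q_0\le\gamma$, and the argument does not address the mass-subcritical range raised in \cite{CS}.

\end{document}
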